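\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}
\let\epsilon=\varepsilon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}

\title{Continuous Flattening of All Polyhedral Manifolds\\ using a Single Gadget}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Abel, Demaine, Demaine,
Ku, Lynch, Itoh, and Nara: if countably many creases are allowed, every finite
polyhedral manifold in 3D has a continuous, isometric, noncrossing flattening,
whose moving creases can be confined to an arbitrarily small area. We keep their
plan of cutting the surface into thin slices, but fold all corners of all slices
with one gadget. The gadget is obtained by solving one linear equation, and it
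avoids crossings because it projects injectively to a plane.
\end{abstract}

\section{Introduction}

An empty carton is easy to squash, but cardboard forgives a little stretching.
Can an ideal polyhedral surface, which may crease but may not stretch or pass
through itself, always be moved continuously into a plane? Demaine, Demaine, and
Lubiw asked this in 2001; see \cite[Open Problem~18.1]{GFALOP}.

Bern and Hayes \cite{BH} showed that orientable polyhedral manifolds have flat
folded states. Motions were found for convex polyhedra \cite{INV,skeleton} and
for polyhedra with only horizontal and vertical faces \cite{orthogonal}. By the
Bellows Theorem \cite{bellows}, finitely many fixed creases cannot flatten a
closed polyhedron, so these motions use creases that travel across the surface.
Matsubara and Nara \cite{MN} made the area they sweep arbitrarily small for
$\alpha$-trapezoidal polyhedra.

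Abel et al.~\cite{source} obtained both the motion and the area bound for all
polyhedral manifolds by admitting countably many creases. They cut the surface
into thin horizontal slices made of trapezoids, label the trapezoids
\textsc{In} or \textsc{Out} according to the way they will buckle, and fold each
corner with an \textsc{In-Out} or an \textsc{Out-Out} gadget. Each gadget needs a
trigonometric construction of a flat state, a check of flat foldability, the
rigid motion of the resulting mechanism, a hole-filling lemma of Demaine and Ku
\cite{hole}, and an argument against crossings. Here we replace the two gadgets
and this analysis with one elementary construction.

\subsection{Approach}

We take four ideas from \cite{source}: slices that accumulate at the vertices
(extending the slicing of \cite{orthogonal}); one fixed horizontal hinge in each
trapezoid; a corner pattern with one stationary and one sliding vertex (which
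they locate using \cite{hole}); and the observation that thinner slices have less
total area of moving creases. We use none of their lemmas. Two changes shorten
the proof.

First, we place the stationary vertex \emph{far from the corner}, relative to the
height of the slice. The sliding vertex is then the solution of a linear equation
with a large leading coefficient, and the folded corner, seen from the side, does
not overlap itself. This holds whichever way the two faces buckle, so no labeling
is needed.

Second, we write the motion as a vertical compression of a surface that wrinkles
in place and stays \emph{embedded even at the final time}. The flat state, its
layer order, and the motion leading to it are then verified together.
Absorbing excess length in fine wrinkles is a familiar theme, for instance from
Burago and Zalgaller \cite{BZ}, and reading a layer order off an embedded surface
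is a standard device.

\subsection{Outline}

Section~\ref{sec:model} recalls the folding model and defines wrinklings.
Section~\ref{sec:gadget} wrinkles a face and a corner.
Section~\ref{sec:slice} assembles these pieces in a slab without vertices, and
Section~\ref{sec:proof} stacks the slabs to prove the theorem of \cite{source}:

\begin{theorem}\label{thm:main}
Let $P\subset\R^3$ be an embedded compact polyhedral 2-manifold with finitely
many faces, with or without boundary, and let $\epsilon>0$. Then $P$ has a
continuous flattening motion that preserves intrinsic distances and avoids
crossings. At each time after the start, the creases are countably infinite in
number and accumulate only along finitely many lines. The area supporting moving
creases is at most~$\epsilon$.
\end{theorem}

\section{Model}\label{sec:model}

A folded state with finitely many creases is a piecewise isometry into $\R^3$
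together with a noncrossing order of the layers that touch
\cite[Chapter~11]{GFALOP}. For countably many creases we use the \emph{stacked}
model of \cite{source}. The surface consists of countably many totally ordered
polygonal slices, each meeting only its neighbors in the order, together with
their limit points. Each slice performs a finite-crease folding motion. These
motions agree on common boundaries and extend continuously to the whole surface.
At each time the folded slices occupy interior-disjoint, possibly degenerate,
intervals of heights in the given order. A \emph{flattening} ends in a horizontal
plane. A set \emph{supports the moving creases} if the rest of the surface splits
into polygons, independent of time, that move rigidly.

We let time $t$ run over $[0,\pi/2]$ and put
\[
  S_t(x,y,z)=(x,y,z\cos t),\qquad |\xi|_t=|S_t\xi|.
\]
Let $X$ be a polyhedral surface, possibly unbounded, lying between two horizontal
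planes. A \emph{wrinkling} of $X$ is a continuous family of maps
$g_t\colon X\to\R^3$, starting at the identity, such that for every
$t\in[0,\pi/2]$:
\begin{enumerate}
\item[(W1)] $X$ splits into finitely many convex \emph{panels}, which may depend
on $t$, on each of which $g_t$ is affine and
$|g_t(\xi)-g_t(\xi')|_t=|\xi-\xi'|$;
\item[(W2)] $g_t$ is injective; and
\item[(W3)] $g_t$ fixes the points of $X$ on the two planes and keeps all other
points strictly between them.
\end{enumerate}

\begin{lemma}\label{lem:lift}
If $g_t$ is a wrinkling of a compact surface, then $f_t=S_t\circ g_t$ is a
finite-crease flattening motion.
\end{lemma}

\begin{proof}
By (W1), $f_t$ is a piecewise isometry, and $f_{\pi/2}$ maps into the plane
$z=0$. For $t<\pi/2$, $f_t$ is injective, so no layers touch. Distinct points
$\xi,\xi'$ with the same image under $f_{\pi/2}$ are sent by $g_{\pi/2}$ to
distinct points of a vertical line; stack them in that order. This totally orders
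the layers over each point of the plane. If $\xi$ is above $\xi'$, then by
continuity $g_t$ keeps a whole neighborhood of $\xi$ higher than a whole
neighborhood of $\xi'$ for all $t$ at or near $\pi/2$. This applies also to points
on creases. Hence the order is consistent along overlapping layers, no layer
crosses another layer or a crease, and the layers are stacked in the order in
which they arrive.
\end{proof}

\section{Flattening Faces and Corners}\label{sec:gadget}

Magnified to height $1$, a thin slice of $P$ looks locally like part of an
infinite strip, or like two half-strips joined at a corner. We wrinkle these two
models. Throughout, $\R_+=[0,\infty)$.

\subsection{Spanning Face Collapse}

In suitable horizontal coordinates, a planar strip spanning the planes $z=0$ and
$z=1$ is $\{(cz,y,z): y\in\R,\ 0\le z\le1\}$. Either direction of the $x$-axis
may be used. The cross section in the $xz$-plane is the segment from $(0,0)$ to
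$(c,1)$, of length $w=\sqrt{1+c^2}$. Writing $\sigma=\sin t$, define
\begin{equation}\label{eq:hinge}
  h_t=\rho\,(c,1)+\Bigl(\frac\sigma2,0\Bigr),
  \qquad \rho=\frac12+\frac{c}{2(w+\sigma)}.
\end{equation}
The point $h_0$ lies on the segment, and we call the horizontal line of the strip
through it the \emph{hinge}. Let $g_t$ fix the ends of the segment, send $h_0$ to
$h_t$, be affine on the two parts, and commute with translations in the
$y$-direction.

\begin{lemma}\label{lem:face}
This is a wrinkling of the strip, with two fixed panels meeting at the hinge.
The height of the hinge stays in a closed subinterval of $(0,1)$. For $t>0$, the
hinge is a crease of $S_t\circ g_t$.
\end{lemma}

\begin{proof}
Using $|(c,1)|_t^2=w^2-\sigma^2$ and $c=(2\rho-1)(w+\sigma)$, we get
\[
  |h_t|_t^2=\rho^2(w^2-\sigma^2)+\rho c\sigma+\frac{\sigma^2}4
  =\Bigl(\rho(w+\sigma)-\frac\sigma2\Bigr)^2=\Bigl(\frac{w+c}2\Bigr)^2 .
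\]
Replacing $c$ by $-c$ and $\rho$ by $1-\rho$ gives $|(c,1)-h_t|_t=(w-c)/2$.
Neither length depends on $t$, which proves (W1). The height $\rho$ of the hinge
satisfies $|\rho-\frac12|\le |c|/(2w)<\frac12$. So height increases strictly
along the image of the segment, which proves (W2) and (W3). For $t>0$ the
folded segment is bent, since its ends are at distance
$\sqrt{w^2-\sigma^2}<w$.
\end{proof}

\subsection{Crease Pattern}

In the plane, take a segment $oq$ and vectors $u,v$ pointing to opposite sides of
its line, and let $W=(oq+\R_+u)\cup(oq+\R_+v)$. Two further points $p,m$ determine
six panels (Figure~\ref{fig:panels}):
\[
  \underbrace{op+\R_+u,\quad qp+\R_+u}_{u\text{-panels}},\qquad
  \triangle opm,\quad\triangle qpm,\qquad
  \underbrace{om+\R_+v,\quad qm+\R_+v}_{v\text{-panels}}.
\]
We will apply the next observation twice: to the unfolded corner, and to a side
view of the wrinkled corner.

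\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1]
  \fill[gray!18] (0,0)--(-1,.9)--(0,2)--(3,1.95)--cycle;
  \draw[thick] (-2,.6)--(0,0)--(4,.6) (-2,2.6)--(0,2)--(4,2.6);
  \draw (0,0)--(-1,.9)--(0,2)--(3,1.95)--cycle;
  \draw (-2,1.2)--(-1,.9)--(3,1.95)--(4,2.1);
  \draw[dotted] (0,0)--(0,2) (-1,.9)--(0,.6) (0,1.5)--(3,1.95);
  \node[below] at (0,0) {$o$}; \node[above] at (0,2) {$q$};
  \node[above] at (-1.1,.95) {$p$}; \node[below] at (3.1,1.95) {$m$};
  \node[right] at (0,.6) {$a$}; \node[left] at (0.05,1.45) {$b$};
  \node[left] at (-2,1.2) {$u$}; \node[right] at (4,2.1) {$\bar v$};
  \begin{scope}[xshift=7.6cm,yshift=.3cm]
  \fill[gray!18] (0,0)--(-.7,.7)--(0,2)--(3,1.35)--cycle;
  \draw[thick] (-2,0)--(4,0) (-2,2)--(4,2);
  \draw (0,0)--(-.7,.7)--(0,2)--(3,1.35)--cycle;
  \draw (-2,.7)--(-.7,.7)--(3,1.35)--(4,1.35);
  \draw[dotted] (0,0)--(0,2);
  \node[below] at (0,0) {$Lo$}; \node[above] at (0,2) {$Lq$};
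  \node[above left] at (-.6,.7) {$Lp'$}; \node[below] at (3.3,1.35) {$Lm'$};
  \end{scope}
\end{tikzpicture}
\caption{[Left] The six panels on the unfolded corner. [Right] Their images in
the side view $L$ of the wrinkled corner. Both drawings are schematic.}
\label{fig:panels}
\end{figure}

\begin{lemma}\label{lem:tile}
Let $p=a+su$ and $m=b+Rv$, where $a,b$ are interior points of $oq$, $s\in\R$, and
$R>0$. Suppose that (i) $m$ is farther than $p$ from the line $oq$, and (ii) the
line $pm$ strictly separates $o$ from $q$. Then the six panels are nondegenerate
and tile $W$, meeting only in shared sides and vertices.
\end{lemma}

\begin{proof}
The $v$-panels tile $oq+\R_+v$ with $\triangle oqm$ removed. The $u$-panels tile
$oq+\R_+u$ with $\triangle oqp$ removed if $s\ge0$, and added if $s<0$. By (ii),
the line $pm$ meets the interior of $oq$ at a point $k$. If $s\ge0$, then $k$ lies
on the segment $pm$, so the two triangular panels tile
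$\triangle oqp\cup\triangle oqm$. If $s<0$, then by (i) $p$ lies strictly between
$k$ and $m$, hence inside $\triangle oqm$, and they tile $\triangle oqm$ with
$\triangle oqp$ removed.
\end{proof}

\subsection{Corner Gadget}

Let $o$ be the origin, $q$ a point at height $1$, and $u,v$ linearly independent
horizontal unit vectors. The \emph{corner} is the union of the half-strips
$\alpha=oq+\R_+u$ and $\beta=oq+\R_+v$. Let $A_t$ and $B_t$ be wrinklings from
Lemma~\ref{lem:face} of the full strips $oq+\R u$ and $oq+\R v$, and let their
hinges meet $oq$ at $a$ and $b$.

Unfold the corner by rotating $\beta$ about $oq$ into the plane of $\alpha$, on
the opposite side of $oq$. We identify the corner with this unfolding, in which
$v$ has become a vector $\bar v$. The rotation preserves the component of $v$
along $oq$. It makes the perpendicular component point exactly opposite to that
of $u$, which was not so before because $u,v,q$ are independent. Therefore
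\[
  \kappa=u\cdot v-u\cdot\bar v>0 .
\]

Fix a large number $R$. Below, $O(1)$ means bounded independently of $t$ and $R$.
Take one point on each hinge, together with its image:
\[
  p=a+su,\quad p'=A_t(a)+su,\qquad m=b+R\bar v,\quad m'=B_t(b)+Rv .
\]
We choose $s$ so that $|p'-m'|_t=|p-m|$. With $d=a-b$ and $D=A_t(a)-B_t(b)$, this
condition reads
\[
  |D+su-Rv|_t^2=|d+su-R\bar v|^2 .
\]
As $u$ and $v$ are horizontal, the terms $s^2$ and $R^2$ cancel. Also
$d\cdot\bar v=d\cdot v$, since $d$ is parallel to $oq$. What remains is linear in
$s$, with solution
\begin{equation}\label{eq:s}
  s=\frac{|D|_t^2-|d|^2-2R\,(D-d)\cdot v}{2\kappa R-2\,(D-d)\cdot u}.
\end{equation}
Here $D=O(1)$. So for large $R$ the denominator is positive at all times, $s$ is
continuous in $t$, and $s=O(1)$. At $t=0$ we have $D=d$ and $s=0$.

Form the six panels of $p$ and $m$ in the unfolding. The \emph{gadget} is the map
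$g_t$ that equals $A_t$ on the $u$-panels, equals $B_t$ on the $\bar v$-panels,
and sends $\triangle opm$ and $\triangle qpm$ affinely to $\triangle op'm'$ and
$\triangle qp'm'$.

\begin{lemma}\label{lem:corner}
For large $R$, the gadget is a wrinkling of the corner. Outside the bounded
\emph{zone} $(oq+[0,R]u)\cup(oq+[0,R]v)$, it agrees with $A_t$ on $\alpha$ and
with $B_t$ on $\beta$.
\end{lemma}

\begin{proof}
\emph{Isometry.} The points $p$ and $m$ lie on the hinges, so by
Lemma~\ref{lem:face} their distances to $o$ and $q$ equal the
$|\cdot|_t$-distances from $p'$ and $m'$ to $o$ and $q$. With \eqref{eq:s}, this
shows that $S_t(\triangle op'm')$ and $S_t(\triangle qp'm')$ are congruent to
$\triangle opm$ and $\triangle qpm$.

We check that Lemma~\ref{lem:tile} applies to the unfolding. Condition (i) holds
because $s=O(1)$. Condition (ii) holds at $t=0$ because $p=a$. When two triangles
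turn about a common side, their apexes are closest when both lie in one
half-plane bounded by the line of that side. So if (ii) failed for some $t>0$, no
placement of $\triangle opm$ and $\triangle qpm$ joined along $pm$ could bring $o$
and $q$ closer than $|q|$. But the placement above puts them at distance
$|q|_t<|q|$.

Thus the panels tile the corner. The six affine maps agree on shared sides, and
they and their panels vary continuously with $t$. So $g_t$ is a well-defined
continuous family satisfying (W1). At $t=0$ both triangles lie in $\beta$ and
their vertices are fixed, so $g_0$ is the identity of the corner. Since
$|s|\le R$, the triangles always lie in the zone.

\emph{Injectivity.} Look at the corner from the side, through the linear map
$L\colon\R^3\to\R^2$ given by
\[
  Lu=(-1,0),\qquad Lv=(1,0),\qquad Lq=(0,1).
\]
Its second coordinate is height, so
\[
  Lp'=(O(1),\,\rho_\alpha),\qquad Lm'=(R+O(1),\,\rho_\beta),
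\]
where the hinge heights $\rho_\alpha,\rho_\beta$ stay in a closed subinterval of
$(0,1)$. The line through these two points meets the vertical axis at height
$\rho_\alpha+O(1/R)$, which for large $R$ is strictly between $Lo$ and $Lq$ at all
times. By Lemma~\ref{lem:tile}, the six panels of $Lp'$ and $Lm'$ tile
$\R\times[0,1]$. Now $L\circ g_t$ sends each panel of the first tiling affinely
onto the corresponding panel of the second, so it is a bijection from the corner
to $\R\times[0,1]$. This proves (W2). The bottom and top rays of the corner are
fixed by $g_t$, and $L$ maps them onto the two boundary lines of $\R\times[0,1]$,
so (W3) follows too.
\end{proof}

\section{Slicing}\label{sec:slice}

A \emph{prismoidal slab} is a nonempty set $Q=P\cap\{z^-\le z\le z^+\}$, with
$z^-<z^+$, that contains no vertex of $P$. It is a finite union of trapezoids, its
\emph{spanning faces}, whose nonhorizontal sides are its \emph{spanning edges}.
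Distinct spanning edges are disjoint, each belongs to one or two spanning faces,
and faces meet only in these edges. We merge adjacent coplanar faces, so that two
faces sharing an edge always extend to a corner.

\begin{lemma}\label{lem:slab}
For every $\delta>0$, a prismoidal slab $Q$ can be cut by horizontal planes into
finitely many slices, each with a wrinkling that moves no point farther than
$\delta$. The moving creases of all these slices are supported on a total area of
at most $\delta$, and every folded slice has a crease when $t>0$.
\end{lemma}

\begin{proof}
Cut $Q$ into $N$ slices of equal height $\eta$. For each spanning face of $Q$,
choose once and arbitrarily the direction of the $x$-axis in
Lemma~\ref{lem:face}. In a slice, extend each face to a strip and each pair of
adjacent faces to a corner. Up to translation and scaling by $1/\eta$, these
finitely many strips and corners depend neither on the slice nor on $N$. Wrinkle
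them by Lemmas~\ref{lem:face} and~\ref{lem:corner} and scale back. There is then
a constant $K$, independent of $N$, such that points move at most $K\eta$, and
each zone lies within distance $K\eta$ of its edge and has area at most
$K\eta^2$.

For a spanning edge $e$ of $Q$, let $U_e$ be the union of the faces containing
$e$, with their other spanning edges removed. These sets form a relatively open
cover of the compact set $Q$. Choose a Lebesgue number $r>0$: for each $\xi\in Q$,
some $U_e$ contains all points of $Q$ at distance less than $r$ from $\xi$. In
particular, distinct spanning edges are at least $r$ apart.

Take $N$ so large that $3K\eta<r$. Then the zones of a slice are disjoint and fit
inside its faces. Define $g_t$ on the slice by the gadget on each zone, and by the
wrinkling of the strip on the rest of each face. Only (W2) needs checking.
Suppose $g_t(\xi)=g_t(\xi')$, and choose $U_e$ for $\xi$ as above. Since
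$|\xi-\xi'|\le2K\eta$, both points lie in $U_e$ and are farther than $K\eta$ from
all spanning edges other than $e$. So at both points $g_t$ agrees with one
injective map: the gadget at $e$ or, if $e$ belongs to only one face, the
wrinkling of that face's strip. Hence $\xi=\xi'$.

Outside the zones the panels are fixed, and a piece of each hinge remains as a
crease. The displacement $K\eta$ and the total area $O(N\eta^2)$ of the zones both
tend to $0$ as $N\to\infty$.
\end{proof}

\section{Flattening Polyhedral Manifolds}\label{sec:proof}

It remains to stack the slabs and to check the planes through the vertices, where
they accumulate.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose the vertical direction so that no edge of $P$ is horizontal. Let $V$ be the
set of points of $P$ at the height of some vertex. It is a finite union of
segments and points. Cut each open interval between consecutive vertex heights
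into closed intervals that accumulate only at its two ends. This divides
$P\setminus V$ into prismoidal slabs $Q_1,Q_2,\dots$. Apply Lemma~\ref{lem:slab}
to $Q_k$ with $\delta=2^{-k}\epsilon$. Let $g_t$ be the resulting wrinkling on
each slice and the identity on $V$, and put $f_t=S_t\circ g_t$. Then $f_0$ is the
identity and $f_{\pi/2}$ maps into the plane $z=0$.

\emph{Continuity.} Let $g_t^k$ equal $g_t$ on $Q_1\cup\dots\cup Q_k$ and the
identity elsewhere. By (W3) it is jointly continuous in time and position, and it
differs from $g_t$ by at most $2^{-k}\epsilon$. So $g_t$ and $f_t$ are jointly
continuous.

\emph{No crossings.} By Lemma~\ref{lem:lift}, each slice performs a finite-crease
flattening motion. By (W3), a slice between heights $z^-$ and $z^+$ is folded
between heights $z^-\cos t$ and $z^+\cos t$. So $f_t$, with the slices ordered by
height, is a stacked flattening motion. Moreover, (W2) and (W3) make $g_t$
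injective on all of $P$, so the argument of Lemma~\ref{lem:lift} also excludes
crossings at the cutting planes and at~$V$.

\emph{Isometry.} Each $S_t\circ g_t^k$ consists of finitely many nonexpanding
affine pieces, so it is $1$-Lipschitz for the intrinsic metric of $P$. Hence so is
the limit $f_t$. For a unit-speed path $\gamma$ in $P$, the path $f_t\circ\gamma$
is therefore Lipschitz, and its length is the integral of its speed. Where
$\gamma$ is off $V$, this speed is $1$ almost everywhere, because $f_t$ is locally
a finite-crease isometry. On the set of parameters where $\gamma$ is at a given
vertex height, $f_t\circ\gamma-\gamma$ is constant. Its derivative thus vanishes
almost everywhere on that set, and the speed is again $1$. So $f_t$ preserves
lengths of paths, and hence intrinsic distances.

\emph{Creases.} For $t>0$, each of the infinitely many slices has a finite,
nonzero number of creases. The slices, and so the creases, accumulate only on
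$V$, which lies in finitely many lines. The area supporting moving creases is at
most $\sum_{k\ge1}2^{-k}\epsilon=\epsilon$.
\end{proof}

\section{Conclusion}

Once the slices are chosen, the whole motion is given by formula
\eqref{eq:hinge} for the faces and formula \eqref{eq:s} for the corners. As in
\cite{source}, infinitely many creases arise only because the slices must become
thinner as they approach a vertex. Our argument does not address the question,
raised there, of whether finitely many creases always suffice.

\end{document}
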